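\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
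\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\sH}{\mathscr H}
\newcommand{\sS}{\mathscr S}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mp}{\widetilde{\mathrm{SL}}_2}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\Harm}{\mathrm{Harm}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[The Gross--Kohnen--Zagier theorem for plectic Heegner points]
{The Gross--Kohnen--Zagier theorem\\ for plectic Heegner points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11G18, 11F27, 11F33, 11F37, 11F41}

\begin{abstract}
We extend the Gross--Kohnen--Zagier theorem from Shimura curves to quaternionic Shimura varieties uniformized by a product of $r$ Drinfeld upper half planes. The plectic logarithms of Heegner zero-cycles are the Fourier coefficients of a Hilbert modular form of weight $3/2$, whose cuspidal part is an $r$-th derivative of a $p$-adic family of definite ternary theta series. The totally real field, the prime $p$ and the level away from the uniformizing primes are arbitrary. For $r=1$ this removes the hypotheses from a formula of Beneish, Darmon, Gehrmann and Roset. We also compute the components of their ordinary projection that this formula leaves undetermined.
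\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a totally real field, let $p$ be a prime, and let $S$ be a set of $r\ge 1$ primes of $F$ above $p$. Fix a totally definite quaternion algebra $B$ over $F$ that is split at $S$. Write $Q$ for the reduced norm, $\la a,b\ra=Q(a+b)-Q(a)-Q(b)$ for its bilinear form, and $V\subset B$ for the ternary space of elements of trace zero. For $\p\in S$ the non-zero isotropic vectors of $V_\p$ form a cone $\cN_\p$ over the projective line $\PP_\p=\cN_\p/F_\p^\times$. The Drinfeld upper half plane $\sH_\p$ is the complement of $\PP_\p$ in the conic $Q=0$. A torsion-free $S$-arithmetic congruence subgroup $\Gamma$ of the norm one group $B^1$ gives rise to the \emph{Mumford variety}
\[
X=\Gamma\backslash\prod_{\p\in S}\sH_\p .
\]
Over $\C_p$ it is a component of a quaternionic Shimura variety of dimension $r$ (see \cite{Va}). For $r=1$ this is the theorem of Cerednik and Drinfeld.

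Call $v\in V$ \emph{elliptic} if $-Q(v)$ is a square in none of the fields $F_\p$, $\p\in S$. Such a vector is orthogonal to two conjugate points of each $\sH_\p$, and the product of these pairs is a zero-cycle $\Delta(v)$ of degree $2^r$. Let $\cD_S$ be the set of totally positive $D\in F$ that are integral at $S$ and for which $-D$ is a non-square at every $\p\in S$. A $\Gamma$-invariant Schwartz--Bruhat function $\Phi$ on the finite adelic points of $V$ away from $S$ determines the \emph{Heegner zero-cycles}
\[
\Delta_\Phi(D)=\sum_{v\in\Gamma\backslash V,\ Q(v)=D}\Phi(v)\Delta(v),\qquad D\in\cD_S .
\]

For $r\geq 2$, Fornea and Gehrmann \cite{FG1,FG2} replace the Abel--Jacobi map by an $r$-fold $p$-adic integral. We use the following form of their construction, which is built on the extensions of the Steinberg representation due to Breuil \cite{Br} and Spie\ss\ \cite{Sp}. Let $E$ be a finite extension of $\Q_p$ and $\lambda=(\lambda_\p)_{\p\in S}$ a tuple of continuous homomorphisms $\lambda_\p\colon F_\p^\times\to E$. Put
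\[
\cE(\lambda_\p)=\bigl\{(f,a)\in C(\cN_\p,E)\times E\ \bigm|\ f(t\xi)=f(\xi)+a\lambda_\p(t)\bigr\}\big/\bigl\{(\text{constant},0)\bigr\}.
\]
A \emph{plectic logarithm} is a continuous $\Gamma$-invariant multilinear form $\mu$ on $\prod_{\p}\cE(\lambda_\p)$. Its value on $\Delta(v)$ is
\begin{equation}\label{eq:value}
\mu(\Delta(v))=\mu\Bigl(\bigl(\lambda_\p\la v,\cdot\ra,1\bigr)_{\p\in S}\Bigr).
\end{equation}
When $r=1$ these functionals span the same space as the degree and the formal logarithms $\log_\omega$ of the Jacobian (Remark \ref{rem:curves}). In general the Hecke operators split $\mu$ into a degree part and a \emph{cuspidal} part. Consider
\[
G_{\mu,\Phi}(q)=c(\mu)\Phi(0)+\sum_{D\in\cD_S}\mu(\Delta_\Phi(D))\,q^D .
\]
The constant $c(\mu)$, defined in \S\ref{ss:statement}, depends only on the degree part. For $r=1$ it is the value of $\mu$ on the tangent bundle. We identify $\overline\Q_p$ with $\C$ throughout.

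For $r=1$ the modularity of this series is the Gross--Kohnen--Zagier theorem. It was proved for modular curves in \cite{GKZ}, for Shimura curves over $\Q$ by Borcherds \cite{Bo}, and over totally real fields by Yuan, Zhang and Zhang \cite{YZZ}. Beneish, Darmon, Gehrmann and Roset \cite{BDGR} found a $p$-adic proof for $F=\Q$ and odd square-free level. All these results concern divisor classes, and they give no information on the plectic logarithms for $r\ge 2$. Our main result covers every $r$.

\begin{theorem}\label{thm:A}
For every plectic logarithm $\mu$ and every $\Phi$, the series $G_{\mu,\Phi}$ is a Hilbert modular form of parallel weight $3/2$. Its level at $\p\in S$ divides $\mathrm{lcm}(4,\p)$, and away from $S$ it transforms as $\Phi$ does under the Weil representation.
\end{theorem}

The central identity of \cite{BDGR} is
\begin{equation}\label{eq:BDGR}
\log_\omega(TG)=\pr_1\bigl(e_\ord(\Theta_0')\bigr).
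\end{equation}
Here $T$ is a suitable Hecke operator, $\Theta_k$ is a family of theta series attached to a hyperbolic element $\gamma\in\Gamma$, and $\pr_\alpha$ projects to the eigenspace $U_{p^2}=\alpha$. We extend it to every $F$, $p$, $r$ and level. With a different choice of family the two projectors are not needed.

\begin{theorem}\label{thm:B}
Let $\mu$ be cuspidal. There is a $p$-adic family $\Theta_k$ of linear combinations of definite ternary theta series, in the weight variables $k=(k_\p)_{\p\in S}$, such that
\[
\Theta_k\equiv\Bigl(\prod_{\p\in S}k_\p\Bigr)\,G_{\mu,\Phi}\pmod{k_\p^2,\ \p\in S}.
\]
In particular, $G_{\mu,\Phi}$ is the mixed derivative of order $r$ of $\Theta_k$ at $k=0$.
\end{theorem}

The original theorem of \cite{GKZ} also says that the Heegner points of different imaginary quadratic fields lie on one line. This too persists. The restriction of $\mu$ to the elements with all $a_\p=0$ is a \emph{harmonic measure} on $\prod\PP_\p$.

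\begin{theorem}\label{thm:C}
Let $\pi$ be an automorphic representation of $B^\times$ with trivial central character, trivial at infinity and Steinberg at $S$. For every $\pi$-isotypic plectic logarithm $\mu$ with harmonic measure $\phi$,
\[
G_{\mu,\Phi}=c_\pi(\lambda)\cdot g(\phi,\Phi).
\]
The scalar $c_\pi(\lambda)$ depends only on $\pi$ and $\lambda$. The cusp form $g(\phi,\Phi)$ is independent of $\lambda$, and it has algebraic coefficients when $\phi$ and $\Phi$ take algebraic values. All these series vanish unless $\varepsilon(\pi,1/2)=(-1)^r$.
\end{theorem}

If $\pi$ corresponds to an elliptic curve $A/F$, the coefficients are logarithms of traces of plectic Heegner points, which conjecturally are determinants of $r$ global points when the rank is large enough \cite{FG1}. Theorem \ref{thm:C} shows unconditionally that the traces attached to different CM fields are algebraic multiples of a single element. If that element is non-zero, twisted central $L$-values decide which fields contribute (Theorem \ref{thm:line}).

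Lastly, \cite[\S8.2]{BDGR} observes numerically that $\pr_{-1}(e_\ord(\Theta'_0))$ can be non-zero and asks for its arithmetic meaning. Theorem \ref{thm:geodesic} computes all of $e_\ord(\Theta_0')$ at any level. It has the following special case.

\begin{theorem}\label{thm:D}
For the family in \eqref{eq:BDGR},
\[
\pr_{-1}\bigl(e_\ord(\Theta_0')\bigr)=-\frac12\sum_i L_\gamma'(\phi_i,0)\,\theta_i .
\]
Here $(\phi_i)$ is a basis of Hecke eigenforms for the $p$-new forms on $B^\times$ with $U_p=-1$, the $\theta_i$ are the classical theta lifts of the dual basis, and $L_\gamma(\phi_i,s)$ is a partial anticyclotomic $p$-adic $L$-function of $\Q(\gamma)$.
\end{theorem}

The proof in \cite{BDGR} uses a control theorem in half-integral weight, which is the source of the restriction on the level. We avoid it. We first deform the harmonic measure of $\mu$ in the weight directions and compute the theta lift of the deformation, which gives Theorem \ref{thm:B}. The same computation expresses the value of $\mu$ on the fixed points of a Hecke correspondence through the action of the correspondence on a second deformation, of half the weight. By Nakayama's lemma this value depends only on the action on classical forms of weight two. Hence products of $G_{\mu,\Phi}$ with unary theta series are modular, and it remains to divide by the theta series.

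Several of these ingredients have earlier sources. Bertolini and Darmon \cite{BD07} showed that weight derivatives compute logarithms of Heegner points. Hern\'andez and Molina \cite{HM} extended this to plectic points for a fixed quadratic field. Proposition \ref{prop:leading} is a version of their result and of the method of Gehrmann and Rosso \cite{GR}, proved here in the generality we need. Our theta lift is a definite analogue of the lift of Stevens \cite{St}, whose derivative was related to Stark--Heegner points by Darmon and Tornar\'ia \cite{DT}. Multiplication by a theta series as a route to modularity goes back to Zagier \cite{Za} and is used in \cite{YZZ}.

\begin{remark}
As in \cite{BDGR}, each CM point enters $\Delta(v)$ together with its conjugate. Elliptic curves with non-split multiplicative reduction at a prime of $S$ would require differences of conjugate points, and we do not treat these. For $r\geq 2$ we prove neither that $c_\pi(\lambda)$ is non-zero nor that it is a regulator of global points.
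\end{remark}

Section \ref{s:setup} sets up the adelic notation and states Theorem \ref{thm:A} precisely. Section \ref{s:degree} treats the degree. Section \ref{s:deform} constructs the deformations, and Section \ref{s:theta} uses them to prove Theorem \ref{thm:B}. Theorem \ref{thm:A} is proved in Section \ref{s:fixed} and Theorem \ref{thm:C} in Section \ref{s:line}. Section \ref{s:geodesic} returns to the family of \cite{BDGR}.

\section{Heegner zero-cycles on Mumford varieties}\label{s:setup}

This section describes the plectic logarithms as a Hecke module and restates the main theorem adelically.

\subsection{Level structures}
Put $F_S=\prod_{\p\in S}F_\p$ and $\cO_S=\prod_{\p\in S}\cO_\p$, and fix uniformizers $\varpi_\p$. Let $\A^S$ be the ring of finite adeles away from $S$, and put $\hat B=B\otimes\A^S$ and $\hat V=V\otimes\A^S$. For a compact open subgroup $K\subset\hat B^\times$ set
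\[
Z=F^\times\cap K,\qquad \bar B=B^\times/Z,\qquad \cX=\hat B^\times/K .
\]
The group $\bar B$ has finitely many orbits on $\cX$. Let $\Gamma_x$ be the stabilizer of $x\in\cX$, and $\Gamma_{x,v}\subset\Gamma_x$ that of $v\in V$ under conjugation.

\begin{definition}
The group $K$ is \emph{small} if $F^\times\cap Q(K)=Z^2$ and $B^1\cap gKg^{-1}$ is torsion-free for all $g\in\hat B^\times$.
\end{definition}

Every compact open subgroup contains a small one. Indeed, it contains some $K_1$ with the second property. Put $Z_1=F^\times\cap K_1$. By Chevalley \cite{Ch}, every subgroup of finite index in the $S$-units contains a congruence subgroup of modulus prime to $S$. So there is an open subgroup $K'\subset K_1$ with $F^\times\cap Q(K')\subset Z_1^2$, and $Z_1K'$ is small.

From now on $K$ is small. Then $-1\notin Z$, and $\Gamma_{gK}\simeq B^1\cap gKg^{-1}$ is a torsion-free cocompact lattice in $B_S^\times/F_S^\times$.

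\subsection{The Bruhat--Tits trees}
The vertices of the tree $\cT_\p$ are the maximal orders of $B_\p$, and its set of ends is $\PP_\p$. For $\xi\in\cN_\p$ let $\ord_O(\xi)$ be the largest $n$ with $\xi\in\varpi_\p^nO$. For an oriented edge $e=(O\to O')$ let $W_e\subset\PP_\p$ be the ball of ends reached from $O$ through $e$. Then
\begin{equation}\label{eq:ord}
\ord_{O'}-\ord_O=2\cdot 1_{W_e}-1 .
\end{equation}
We view the vertices of $\cT=\prod_\p\cT_\p$ as orders in $B_S$. The group $\bar B$ acts freely on the cells of $\cX\times\cT$, with finitely many orbits. An element of $B_\p$ is \emph{integral} if its trace and norm lie in $\cO_\p$.

\begin{lemma}\label{lem:order}
Let $\beta\in B_\p$ be integral, and let $w\in\cN_\p$ satisfy $\la\beta,w\ra\in\cO_\p^\times$. Exactly one maximal order $O$ contains both $\beta$ and $w$, and $\ord_O(w)=0$.
\end{lemma}
\begin{proof}
Identify $B_\p$ with $\End(F_\p^2)$ and let $z$ span the kernel of $w$, which is also its image. Then $w\beta z=-\la\beta,w\ra z$, so $\cO_\p z+\cO_\p\beta z$ is a lattice stable under $\beta$ and $w$. Let $\Lambda$ be any such lattice, scaled so that $z$ is primitive in it. If $sz+t\beta z\in\Lambda$, applying $w$ gives $t\in\cO_\p$, and then $s\in\cO_\p$. This proves uniqueness. The last claim holds because $\la O,O\ra\subset\cO_\p$.
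\end{proof}

\subsection{Plectic logarithms}
By an \emph{automorphic form} we mean a locally constant function on the compact space $\bar B\backslash(\cX\times B_S^\times/F_S^\times)$. Let $\HH$ be the algebra of compactly supported bi-$K$-invariant functions $\hat B^\times\to E$. It acts on families indexed by $\cX$ through
\[
(h\phi)(gK)=\sum_{g'K\in\cX}h(g^{-1}g')\phi(g'K).
\]
Let $\T\subset\HH$ be the central subalgebra generated by the spherical Hecke algebras at the good primes. The space of automorphic forms is $\bigoplus_\pi(\pi^S)^K\otimes\pi_S$. By Jacquet--Langlands and strong multiplicity one, each $\pi$ occurs once and different $\pi$ have different eigenvalues for $\T$. We enlarge $E$ whenever necessary, so that it contains the values of the Schwartz--Bruhat functions at hand and the finitely many relevant modules $(\pi^S)^K$ are defined over it. These modules are absolutely simple.

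Put $\St_\p=C(\PP_\p,E)/E$, the subspace $a=0$ of $\cE(\lambda_\p)$. Let $\Log_\lambda$ be the space of $\bar B$-equivariant families $\mu=(\mu_x)_{x\in\cX}$ of continuous multilinear forms on $\prod\cE(\lambda_\p)$. Define $\Harm$ in the same way with $\prod\St_\p$. An equivariant family of forms on the smooth Steinberg representations takes finitely many values on products of balls, so it is automatically continuous. Therefore
\[
\Harm=\bigoplus_\pi\Harm_\pi,\qquad \Harm_\pi\simeq(\pi^S)^K,
\]
where $\pi$ runs over the representations that are Steinberg at every $\p\in S$. We call $\mu$ a \emph{degree} if $\mu_x\bigl((f_\p,a_\p)_\p\bigr)=d(x)\prod a_\p$ for a function $d$ on $\bar B\backslash\cX$.

\begin{lemma}\label{lem:decomp}
The space $\Log_\lambda$ is the direct sum of the degrees and of $\T$-eigenspaces $\Log_{\lambda,\pi}$, and restriction embeds $\Log_{\lambda,\pi}$ in $\Harm_\pi$.
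\end{lemma}
\begin{proof}
The algebra $\T$ acts on the degrees with the eigenvalues of one-dimensional representations. It thus suffices to show that a non-zero $\mu$ with zero restriction is a degree. Choose $J\subsetneq S$ maximal such that $\mu$ is non-zero on $\prod_{\p\in J}\St_\p\times\prod_{\q\notin J}\cE(\lambda_\q)$. By maximality this restriction depends on the variables outside $J$ only through the $a_\q$. It therefore gives a non-zero equivariant map from the product of the smooth Steinberg representations at $J$ to the automorphic forms invariant under $B_\q^\times$ for $\q\notin J$. By strong approximation such forms are invariant under $B_S^1$. Hence $J$ is empty.
\end{proof}

The elements of $\bigoplus_\pi\Log_{\lambda,\pi}$ are called \emph{cuspidal}.

\subsection{The generating series}\label{ss:statement}
For $b\in B$ with trace-free part $v$, let $\mu_x(b)$ be the number $\mu_x(\Delta(v))$ of \eqref{eq:value} if $v$ is elliptic, and $0$ otherwise. It is unchanged when $b$ is scaled. Let $\Phi\in\sS(\hat V)$ be $K$-invariant and put $\Phi_x(v)=\Phi(g^{-1}vg)$ for $x=gK$. For $D\in F$ define the finite sum
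\[
a(D)=\sum_{(x,v)\in\bar B\backslash(\cX\times V),\ Q(v)=D}\Phi_x(v)\,\mu_x(v).
\]
If the degree part of $\mu$ is given by $d$, put $c(\mu)=\sum_{x\in\bar B\backslash\cX}d(x)\,\eu(\Gamma_x\backslash\cT)$, where $\eu$ is the Euler characteristic. Set
\[
G_{\mu,\Phi}=c(\mu)\Phi(0)+\sum_{D\in\cD_S}a(D)q^D .
\]
Passing to a small subgroup $K'\subset K$ multiplies this series by $[K:ZK']$, so we may shrink $K$ at will. Similarly, the series of the introduction is multiplied by the index when $\Gamma$ is shrunk. Once $\Gamma=\Gamma_x$, it is the case where $\mu$ is supported on the orbit of $x$.

Let $\cM_{k/2}$ be the space of holomorphic Hilbert modular forms of parallel weight $k/2$ and arbitrary congruence level, with $q^D=e^{2\pi i\mathrm{Tr}(D\tau)}$. The finite adelic metaplectic group acts on it, and the formation of theta series is equivariant for the Weil representation of the standard additive character. For an ideal $\mathfrak a\subset\cO_S$, let $K_0(\mathfrak a)\subset\SL_2(F_S)$ consist of the matrices with $a,d\in\cO_S$, $b\in\mathfrak d^{-1}$ and $c\in\mathfrak{ad}$, where $\mathfrak d$ is the different. Let $\cG(\mathfrak a)$ be the preimage of $\SL_2(\A^S)\times K_0(\mathfrak a)$ in the metaplectic group. Put $\p_S=\prod_\p\p\cO_\p$.

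We use two standard facts about the Weil representation.
\begin{enumerate}
\item For the plane $xy$ over $F_\p$, the characteristic functions of $\cO_\p\times\cO_\p$ and $\cO_\p\times\p$ are invariant under $K_0(\p)$.
\item For the line $x^2$ over $F_S$, the functions $1_t=1_{t+\cO_S}$ with $t\in\frac12\cO_S/\cO_S$ span a unitary representation of the preimage of $K_0(1)$. The preimage of $K_0(4)$ acts on $1_0$ by a character $\varsigma$.
\end{enumerate}
For a vertex $O$ of $\cT$ the form on $O\cap V_S$ is $-a^2-bc$. So the preimage of $K_0(4)$ acts on $1_{O\cap V_S}$ by $\varsigma^{-1}$. We let $\cG(4)$ act on $\sS(\hat V)$ by identifying $\Phi$ with $\Phi\otimes 1_{O\cap V_S}$. The precise form of Theorem \ref{thm:A} is as follows.

\begin{theorem}\label{thm:main}
For every $\mu\in\Log_\lambda$ and every $K$-invariant $\Phi$ the series $G_{\mu,\Phi}$ lies in $\cM_{3/2}$. Moreover $\gamma\, G_{\mu,\Phi}=G_{\mu,\gamma\Phi}$ for all $\gamma\in\cG(4\cO_S\cap\p_S)$.
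\end{theorem}

\begin{remark}\label{rem:curves}
Let $r=1$ and let $J$ be the Jacobian of $\bar B\backslash(\cX\times\sH_\p)$. On the divisor of a rational function $f$ on the conic, \eqref{eq:value} is $\int\lambda(f)\,d\mu_x$. By the Manin--Drinfeld uniformization, in the form given in \cite[\S2]{Da}, the continuous homomorphisms $J(F_\p)\to E$ are the elements of $\Harm\otimes\Hom_{\rm cont}(F_\p^\times,E)$ with vanishing periods. They form an $\HH$-submodule, so they are spanned by pure tensors $\phi\otimes\lambda$. The periods of $\phi\otimes\lambda$ are exactly the obstruction to extending $\phi$ to $\cE(\lambda)$. Finally, the tangent bundle has degree $2\,\eu(\Gamma_x\backslash\cT)$ on the component of $x$, and its class is Eisenstein. So for $r=1$ Theorem \ref{thm:main} is the modularity of the series in $\mathrm{Pic}\otimes\Q$. In the setting of \cite{BDGR} it gives the level $\Gamma_0(4N)$ found there.
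\end{remark}

\section{Modularity of degrees of Heegner zero-cycles}\label{s:degree}

We begin with the degree part, which is an alternating sum of classical theta series.

\begin{proposition}\label{prop:degree}
Theorem \ref{thm:main} holds when $\mu$ is a degree.
\end{proposition}
\begin{proof}
For a cell $\sigma$ of $\cT$ let $O_\sigma$ be the intersection of its vertices. We claim that
\begin{equation}\label{eq:degree}
G_{\mu,\Phi}=\sum_{(x,\sigma)\bmod\bar B}(-1)^{\dim\sigma}d(x)\sum_{v\in V\cap O_\sigma}\Phi_x(v)q^{Q(v)} .
\end{equation}
The cells with $v\in O_\sigma$ form a product of subtrees $\cT^v$, which is non-empty exactly when $Q(v)\in\cO_S$. The orbit of $(x,v)$ contributes $d(x)\Phi_x(v)\,\eu(\Gamma_{x,v}\backslash\cT^v)\,q^{Q(v)}$ to the right hand side. When $\Phi_x(v)\neq0$ this quotient is finite, since each coefficient of a definite theta series is a finite sum.

The vector $v=0$ gives $c(\mu)\Phi(0)$. Let $v\ne0$ with $Q(v)\in\cO_S$. Then $\Gamma_{x,v}\backslash\cT^v$ is a classifying space for the free abelian group $\Gamma_{x,v}$. If $v$ is elliptic, this group is discrete in a compact torus, hence trivial, and the Euler characteristic is $1$. Otherwise $\cT^v$ is infinite, the group is non-trivial, and the Euler characteristic is $0$. This proves \eqref{eq:degree}.

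By the two facts in \S\ref{ss:statement}, the preimage of $K_0(4\cO_S\cap\p_S)$ acts on every $1_{O_\sigma\cap V_S}$ by $\varsigma^{-1}$. This gives the transformation law.
\end{proof}

\section{First order deformations of harmonic measures}\label{s:deform}

In this section we show that every cuspidal plectic logarithm is the leading term of an infinitesimal Hida family. Only the weights at $S$ vary, so no hypothesis is needed at the other primes above $p$.

\subsection{Ordinary forms}
Put $\cN_S=\prod\cN_\p$. Consider the triples $(x,O,w)$ with $x\in\cX$, with $O$ a vertex of $\cT$, and with $w\in\cN_S$ satisfying $\ord_{O_\p}(w_\p)=0$ for all $\p$. Their quotient $Y$ by $\bar B$ is a profinite set. On $C(Y,E)$ define
\[
(U_\p\phi)(x,O,w)=\sum_{O'}\phi(x,O',\varpi_\p w),
\]
where $O'$ runs over the vertices obtained by moving $O_\p$ one step away from the end $w_\p$. These operators have norm at most $1$. They commute with each other, with $\HH$, and with scaling $w$ by $\cO_S^\times$. They preserve the finite-dimensional spaces of functions of $w$ modulo $\p_S^nO$, whose union is dense. Hence $e_\p=\lim_j U_\p^{j!}$ exists as a pointwise limit, and it is a projector. Put $U=\prod U_\p$ and $e_\ord=\prod e_\p$.

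Let $R$ be a finite-dimensional commutative local $E$-algebra with maximal ideal $\m$ and residue field $E$. For a continuous character $\chi\colon\cO_S^\times\to1+\m$ put
\[
\cC_\chi=\{\phi\in C(Y,R)\mid\phi(x,O,uw)=\chi(u)\phi(x,O,w)\},\qquad M_\chi=e_\ord\,\cC_\chi .
\]
We write $\cC_1$ and $M_1$ when $R=E$. Let $\cA\subset\cC_1$ be the space of functions that depend only on $x$ and on the first edge of each ray from $O_\p$ to $w_\p$. This is the space of automorphic forms of Iwahori level at $S$. The next lemma is the part of Hida's theory \cite{Hi} that we need.

\begin{lemma}\label{lem:hida}
We have $M_1\subset\cA$. The generalized $\T$-eigenspaces $M_{\chi,\pi}$ of $M_\chi$ are finite free $R$-modules with $M_{\chi,\pi}/\m=M_{1,\pi}$, and the map
\[
\HH\otimes_E R\longrightarrow\prod_\pi\End_R(M_{\chi,\pi})
\]
is surjective. In particular, $\T$ and the $U_\p$ act on each $M_{\chi,\pi}$ by scalars in $R$.
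\end{lemma}
\begin{proof}
If $\phi$ depends only on the first $n\ge2$ edges of each ray, then $U\phi$ depends only on the first $n-1$. Such functions are dense in $\cC_1$, so $M_1=e_\ord\cA$.

On the Iwahori invariants of $\pi_\p$ the operator $U_\p$ has either one eigenvalue or two eigenvalues with product $\#(\cO_\p/\p)$. At most one of them is a unit. Therefore the non-zero $M_{1,\pi}$ are the modules $(\pi^S)^K$, which are absolutely simple and pairwise non-isomorphic. By Burnside's theorem $\HH$ surjects onto $\prod\End_E(M_{1,\pi})$.

The map $Y\to Y/\cO_S^\times$ has a continuous section, so $\cC_\chi\simeq\cC_1\otimes_E R$ is free. Its direct summands $M_{\chi,\pi}$ are then free, with reductions $M_{1,\pi}$. Surjectivity follows from Nakayama's lemma. The last claim holds because $\T$ and the $U_\p$ commute with $\HH$.
\end{proof}

\subsection{Eigenfunctionals and boundary distributions}
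Given $\alpha_\p\in1+\m$, extend $\chi=\prod\chi_\p$ to $F_S^\times$ by $\chi(\varpi_\p)=\alpha_\p$. Let $I(\chi)$ be the module of continuous functions $f\colon\cN_S\to R$ with $f(t\xi)=\chi(t)f(\xi)$, and define $I(\chi_\p)$ likewise. For $f\in I(\chi)$ let $[x,O,f]\in\cC_\chi$ take the value $f(w)$ at $(x,O,w)$ and vanish off the orbit of $(x,O)$. Then $\cC_\chi$ is a direct sum of copies of $I(\chi)$, one for each such orbit.

\begin{lemma}\label{lem:boundary}
The formula $\tilde\mu_x(f)=m([x,O,f])$ gives a bijection between the continuous $R$-linear maps $m\colon\cC_\chi\to R$ with $m\circ U_\p=\alpha_\p m$ for all $\p$ and the $\bar B$-equivariant families $(\tilde\mu_x)$ of continuous $R$-linear maps $I(\chi)\to R$.
\end{lemma}
\begin{proof}
Let $O'$ and $O$ differ by one edge $e=(O'_\p\to O_\p)$, and let $f$ be supported above $W_e$ in the variable at $\p$. By definition $U_\p[x,O',f]=\alpha_\p[x,O,f]$. Since these $[x,O',f]$ span $\cC_\chi$, the condition $m\circ U_\p=\alpha_\p m$ says that $m([x,O',f])=m([x,O,f])$ for all of them. The balls of $e$ and of the opposite edge are complementary. So the condition says that $m([x,O,f])$ is independent of $O_\p$ for every $f$.
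\end{proof}

\subsection{The leading term}\label{ss:leading}
From now on we take
\[
R=E[\epsilon_\p:\p\in S]/(\epsilon_\p^2:\p\in S),\qquad \epsilon_S=\prod_\p\epsilon_\p,\qquad
\chi(u)=\prod_\p\bigl(1+\epsilon_\p\lambda_\p(u_\p)\bigr)\quad(u\in\cO_S^\times).
\]
The annihilator of $\m$ is $\epsilon_SE$. Fix $\pi$ with $\Harm_\pi\neq0$, and let $\pi^\vee$ be its contragredient.

\begin{definition}
A \emph{deformation of type $\pi$} is an $R$-linear map $m\colon\cC_\chi\to R$ that factors through the projection onto $M_{\chi,\pi^\vee}$.
\end{definition}

By Lemma \ref{lem:boundary} for $R=E$, an element $\phi\in\Harm_\pi$ gives a functional on $\cC_1$ fixed by all $U_\p$. It factors through $e_\ord$, and by its Hecke eigenvalues through $M_{1,\pi^\vee}$. As $M_{\chi,\pi^\vee}$ is free, $\phi$ is the reduction of a deformation of type $\pi$.

Let $\alpha_\p\in1+\m$ be the eigenvalue of $U_\p$ on $M_{\chi,\pi^\vee}$, and extend $\chi$ to $F_S^\times$ accordingly. Each deformation $m$ then has a boundary distribution $\tilde\mu$.

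\begin{proposition}\label{prop:rigid}
For each $\p\in S$ we have $\alpha_\p\equiv1\bmod\epsilon_\p$. Thus $\chi_\p=1+\epsilon_\p\tilde\lambda_\p$ for a homomorphism $\tilde\lambda_\p\colon F_\p^\times\to R$ that equals $\lambda_\p$ on $\cO_\p^\times$, and the constant function $\epsilon_\p$ lies in $I(\chi_\p)$. Every deformation of type $\pi$ satisfies
\begin{equation}\label{eq:star}
\tilde\mu_x(\epsilon_\p\otimes f)=0\qquad\text{for all } f\in\bigotimes_{\q\ne\p}I(\chi_\q).
\end{equation}
\end{proposition}
\begin{proof}
We work modulo $\epsilon_\p$, so that $\chi_\p$ is unramified. Let $\cC'\subset\cC_\chi$ be the free module of functions independent of $w_\p$, and put $e'=\prod_{\q\neq\p}e_\q$. As in Lemma \ref{lem:hida}, the module $e'\cC'$ is finite free, and its reduction consists of automorphic forms of maximal level at $\p$. The eigenvalues of $\pi^\vee$ do not occur among these. Since $m=m\circ e'$, it follows that $m$ kills $\cC'$.

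For a vertex $O$ of $\cT_\p$ put $s_O=\alpha_\p^{\ord_O}\in I(\chi_\p)$. We have shown that $\tilde\mu_x(s_O\otimes f)=0$. For an edge $e=(O\to O')$, formula \eqref{eq:ord} gives
\[
s_{O'}-\alpha_\p^{-1}s_O=(\alpha_\p-\alpha_\p^{-1})\,1_{W_e}s_O .
\]
Choose a deformation with non-zero reduction. Then some $\tilde\mu_x(1_{W_e}s_O\otimes f)$ is a unit, so $\alpha_\p^2=1$ and hence $\alpha_\p=1$. Consequently $s_O=1$, and every deformation satisfies $\tilde\mu_x(1\otimes f)=0$ modulo $\epsilon_\p$. Multiplying by $\epsilon_\p$ gives \eqref{eq:star}.
\end{proof}

Let $\lambda'_\p$ be the reduction of $\tilde\lambda_\p$ modulo $\m$.

\begin{proposition}\label{prop:leading}
Let $m$ be a deformation of type $\pi$. There is $\mu'\in\Log_{\lambda',\pi}$, with harmonic measure $\tilde\mu\bmod\m$, such that
\begin{equation}\label{eq:leading}
\tilde\mu_x\bigl(\chi\la v,\cdot\ra\bigr)=\epsilon_S\,\mu'_x(v)\qquad\text{for all elliptic } v .
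\end{equation}
Every non-zero $\mu\in\Log_{\lambda,\pi}$ arises as such a $\mu'$. In particular, $\lambda'=\lambda$ if $\Log_{\lambda,\pi}\ne0$.
\end{proposition}
\begin{proof}
Write $\tilde\lambda_\p=\lambda'_\p+c_\p\ord_\p$ with $c_\p\in\m$. For a vertex $O$ of $\cT_\p$ and a pair $(f,a)$ representing an element of $\cE(\lambda'_\p)$, put
\[
\iota(f,a)=a+\epsilon_\p(f+ac_\p\ord_O)\in I(\chi_\p).
\]
Since $\epsilon_\p\iota(f,a)=a\epsilon_\p$, equation \eqref{eq:star} shows that $\m$ kills $\tilde\mu_x(\bigotimes_\p\iota(f_\p,a_\p))$. So we can define a continuous multilinear form $\mu'_x$ by
\[
\tilde\mu_x\Bigl(\bigotimes_\p\iota(f_\p,a_\p)\Bigr)=\epsilon_S\,\mu'_x\bigl((f_\p,a_\p)_\p\bigr).
\]
By \eqref{eq:star}, adding a constant to $f_\p$ does not change the left hand side. Neither does adding $\epsilon_\p c_\p h$ to the factor at $\p$, for a function $h$ on $\PP_\p$. Indeed, $\epsilon_\p c_\p$ is a sum of multiples of $\epsilon_\p\epsilon_\q$ with $\q\neq\p$, and moving $\epsilon_\q$ to the factor at $\q$ makes that factor constant.

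Hence $\mu'$ is well defined and independent of the vertices $O$, so it is equivariant. For elliptic $v$ the function $\chi_\p\la v,\cdot\ra$ differs from $\iota(\lambda'_\p\la v,\cdot\ra,1)$ by a term $\epsilon_\p c_\p h$, which gives \eqref{eq:leading}. Taking all $a_\p=0$ identifies the harmonic measure of $\mu'$. As $\tilde\mu$ is a $\T$-eigenvector whose eigenvalues lift those of $\pi$, we have $\mu'\in\Log_{\lambda',\pi}$.

Now let $\mu\in\Log_{\lambda,\pi}$ be non-zero, and let $m$ deform its harmonic measure $\phi\ne0$. Fix $\p$ and write $\lambda'_\p=\lambda_\p+\delta\,\ord_\p$. For locally constant $f'\in\prod_{\q\ne\p}\St_\q$ consider
\[
\psi(x,O,f')=\mu'_x\bigl((f+\delta\,\ord_O,1),f'\bigr)-\mu_x\bigl((f,1),f'\bigr).
\]
This does not depend on the choice of $(f,1)\in\cE(\lambda_\p)$, because $\mu$ and $\mu'$ have the same harmonic measure. So $\psi$ is $\bar B$-invariant. It defines automorphic forms of maximal level at $\p$ with the eigenvalues of $\pi$, and therefore vanishes. Comparing adjacent vertices by \eqref{eq:ord} gives $2\delta\,\phi_x(1_{W_e},f')=0$ for all $x$, $e$ and $f'$. Thus $\delta=0$. We conclude that $\lambda'=\lambda$, and $\mu'=\mu$ by Lemma \ref{lem:decomp}.
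\end{proof}

\section{$p$-adic families of ternary theta series}\label{s:theta}

Fix a deformation $m$ of type $\pi$, and write $\mu$ for the plectic logarithm attached to it by Proposition \ref{prop:leading}. We compute the theta lift of $m$ one orbit at a time.

\subsection{The contribution of an orbit}
Let $x\in\cX$ and $0\ne v\in V$. Let $\beta\in B_S$ be an integral element whose trace-free part is $sv$ with $s\in F_S^\times$. Consider the function on triples that equals $\chi\la\beta,w\ra$ at $(x,O,w)$ if $\beta\in O$ and $\la\beta,w\ra\in\cO_S^\times$, and vanishes at all other triples. It is invariant under $\Gamma_{x,v}$. Let $\Psi_{x,\beta}$ be the sum of its translates over $\bar B/\Gamma_{x,v}$.

A given order $O$ contains only finitely many $\Gamma_x$-conjugates of $\beta$, since $V$ is definite. Hence the vertices containing $\beta$ form finitely many $\Gamma_{x,v}$-orbits, and $\Psi_{x,\beta}\in\cC_\chi$.

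\begin{proposition}\label{prop:orbit}
We have $m(\Psi_{x,\beta})=\epsilon_S\,\mu_x(v)$. In particular, $m(\Psi_{x,\beta})=0$ unless $v$ is elliptic.
\end{proposition}
\begin{proof}
Let $\PP_v\subset\prod\PP_\p$ be the open set where no $\la v,\xi_\p\ra$ vanishes. For a vertex $O$ containing $\beta$, let $A_O\subset\PP_v$ be the compact open set of lines whose $O$-primitive generators $w$ satisfy $\la\beta,w\ra\in\cO_S^\times$. By Lemma \ref{lem:order} the $A_O$ partition $\PP_v$. The function $\Psi_{x,\beta}$ is the sum of the $[x,O,1_{A_O}\chi\la\beta,\cdot\ra]$ over $O$ modulo $\Gamma_{x,v}$. Therefore
\[
m(\Psi_{x,\beta})=\chi(s)\,\tilde\mu_x\bigl(1_\cF\,\chi\la v,\cdot\ra\bigr),
\]
where $\cF$ is a compact open fundamental domain for $\Gamma_{x,v}$ on $\PP_v$. By invariance of $\tilde\mu_x$, any other such domain gives the same value. If $v$ is elliptic then $\Gamma_{x,v}=1$ and $\cF=\prod\PP_\p$. The claim then follows from \eqref{eq:leading}, as $\chi(s)\in1+\m$.

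Suppose now that $-Q(v)$ is a square in $F_\p$. The torus $T=F_S[v]^\times/F_S^\times$ acts simply transitively on $\PP_v$. Let $T^0$ be its maximal compact subgroup. Then $\Gamma_{x,v}\cap T^0=1$, and $\bar T=T/\Gamma_{x,v}T^0$ is finite because $\cF$ is compact.

Choose generators $\xi_\pm$ of the two isotropic lines of $V_\p$ orthogonal to $v$, scaled so that
\[
\la\xi_+,\xi\ra\la\xi_-,\xi\ra=\la v,\xi\ra^2\qquad(\xi\in\cN_\p).
\]
The function $z=\la v,\xi\ra/\la\xi_-,\xi\ra$ is a coordinate on $\PP_\p$ with $z(\xi_+)=0$ and $z(\xi_-)=\infty$. Identify $T_\p$ with $F_\p^\times$ so that $t$ acts on $\xi_\pm$ by $t^{\mp1}$. For $n\in\Z$ put
\[
g_n=1_{\{\ord\, z\ge n\}}\,\chi_\p\la\xi_-,\cdot\ra-1_{\{\ord\, z<n\}}\,\chi_\p\la\xi_+,\cdot\ra\ \in I(\chi_\p).
\]
Since $\chi_\p=1+\epsilon_\p\tilde\lambda_\p$ with $\tilde\lambda_\p$ additive, we find
\begin{equation}\label{eq:gn}
t\cdot g_n=g_{n+\ord\, t}+\epsilon_\p\tilde\lambda_\p(t),\qquad
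g_0-g_1=2\cdot1_{\{\ord\, z=0\}}\,\chi_\p\la v,\cdot\ra .
\end{equation}
Let $A=\prod A_\q$ be a $T^0$-orbit in $\PP_v$ with $A_\p=\{\ord\,z=0\}$, and put $f=\bigotimes_{\q\ne\p}1_{A_\q}\chi_\q\la v,\cdot\ra$. By \eqref{eq:star} and \eqref{eq:gn}, the function $\Sigma(t)=\tilde\mu_x\bigl(t\cdot(g_0\otimes f)\bigr)$ on $T$ factors through $\bar T$. Take for $\cF$ the union of the sets $tA$ over representatives $t$ of $\bar T$. Then
\[
2\,\tilde\mu_x\bigl(1_\cF\,\chi\la v,\cdot\ra\bigr)=\sum_{t\in\bar T}\bigl(\Sigma(t)-\Sigma(t\varpi_\p)\bigr)=0 .\qedhere
\]
\end{proof}

\subsection{The derivative of the family}
For a continuous character $\kappa$ of $\cO_S^\times$ and $y=(x,O,w)\in Y$ put
\[
\theta_\kappa(y)=\sum_{v\in V\cap O,\ \la v,w\ra\in\cO_S^\times}\Phi_x(v)\,\kappa\la v,w\ra\,q^{Q(v)}=\sum_D\theta_{\kappa,D}(y)\,q^D .
\]
Suppose that $\kappa=\prod\sigma^{k_\sigma}$ with integers $k_\sigma\ge0$, where $\sigma$ runs over the embeddings of the $F_\p$ in $\overline\Q_p$. As $w$ is isotropic, $\kappa\la\cdot,w\ra$ is a harmonic polynomial. So $\theta_\kappa(y)$ is a classical theta series, of level independent of $y$. Its weight is $k_\sigma+3/2$ at $\sigma$ and $3/2$ at the remaining real places.

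For an $E$-valued measure $\mathbf m$ on $Y$, the series $\Theta_\kappa=\int_Y\theta_\kappa(y)\,d\mathbf m(y)$ has coefficients that are Iwasawa functions of $\kappa$. At each of the weights above it is a finite linear combination of classical theta series. This is what we mean by a $p$-adic family of theta series. For small $k=(k_\p)$ let $\Theta_k$ be its value at $\kappa(u)=\exp\bigl(\sum_\p k_\p\lambda_\p(u_\p)\bigr)$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
By linearity and Proposition \ref{prop:leading}, we may assume that $\mu$ is attached to a deformation $m$. The function $\theta_{\chi,D}$ vanishes unless $0\ne D\in\cO_S$. In that case it is the sum of the $\Phi_x(v)\Psi_{x,v}$ over the orbits of pairs $(x,v)$ with $Q(v)=D$. Proposition \ref{prop:orbit} gives
\begin{equation}\label{eq:lift}
\sum_D m(\theta_{\chi,D})\,q^D=\epsilon_S\,G_{\mu,\Phi}.
\end{equation}
If some $\lambda_\p$ vanishes on $\cO_\p^\times$, then $\chi$ is defined over the subring generated by the other $\epsilon_\q$, and $m$ can be chosen over it. Then \eqref{eq:lift} forces $G_{\mu,\Phi}=0$, and we take $\mathbf m=0$.

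Otherwise the values of $\chi$ span $R$. Write $Y\simeq(Y/\cO_S^\times)\times\cO_S^\times$, so that $m=\sum_i\chi(u_i)m_i$ with $u_i\in\cO_S^\times$ and $E$-valued measures $m_i$ on $Y/\cO_S^\times$. The measure $\mathbf m=\sum_i m_i\otimes\delta_{u_i}$ induces $m$ on $\cC_\chi$. The Taylor expansion of $\Theta_k$ modulo the $k_\p^2$ is therefore the left hand side of \eqref{eq:lift}, with $\epsilon_\p=k_\p$.
\end{proof}

\section{Fixed points of Hecke correspondences}\label{s:fixed}

We keep $m$ and $\mu$ as in Section \ref{s:theta} and prove Theorem \ref{thm:main} for $\mu$. By Lemma \ref{lem:decomp} and Propositions \ref{prop:degree} and \ref{prop:leading}, this proves the theorem in general.

\subsection{A trace formula}
Let $\eta(u)=\prod_\p\bigl(1+\frac12\epsilon_\p\lambda_\p(u_\p)\bigr)$, so that $\eta^2=\chi$ on $\cO_S^\times$. We define a continuous kernel $P$ on $Y\times Y$, modelled on Ohta's pairing \cite{Oh}. Put $P(y,y')=\eta\la w,w'\ra$ if $y$ and $y'$ have representatives $(x,O,w)$ and $(x,O,w')$ with $\la w,w'\ra\in\cO_S^\times$, and $P(y,y')=0$ otherwise. Then $P_y=P(\cdot,y)$ lies in $\cC_\eta$. For a continuous $R$-linear endomorphism $T$ of $\cC_\eta$, the function $y\mapsto(TP_y)(y)$ lies in $\cC_\chi$. Put
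\[
\ell(T)=m\bigl(y\mapsto(TP_y)(y)\bigr)\in R .
\]
For $n\in\Z_{\ge0}^S$ write $U^n=\prod U_\p^{n_\p}$ and $\varpi^n=(\varpi_\p^{n_\p})_\p$.

\begin{proposition}\label{prop:trace}
For $h\in\HH$ and $n\in\Z_{\geq0}^S$,
\[
\ell(hU^n)=\epsilon_S\sum_{(gK,\,b)}h(g^{-1}bg)\,\mu_{gK}(b).
\]
The sum runs over the $\bar B$-orbits of pairs in $\cX\times\bar B$, with $\bar B$ acting on itself by conjugation, such that $\ord_\p Q(b)\equiv n_\p\bmod2$ for all $\p$. It has finitely many non-zero terms.
\end{proposition}
\begin{proof}
The operator $U^n$ sums over all triples $(x,O',\varpi^nw)$ with $O'_\p$ at distance $n_\p$ from $O_\p$. So for $y=(gK,O,w)$,
\[
(hU^nP_y)(y)=\sum_b h(g^{-1}bg)\,\eta\la\varpi^nw,bwb^{-1}\ra .
\]
Here $b\in\bar B$ is subject to two conditions: $O'=bOb^{-1}$ is at distance $n$ from $O$, and the pairing is a unit. They imply that $\varpi^nw$ is primitive in $O'$, because $\varpi^nO\subset O'$.

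A computation with $w=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ gives
\[
\la w,bwb^{-1}\ra=\la b,w\ra^2/Q(b).
\]
The distance from $O$ to $O'$ is the valuation of the norm of a multiple of $b$ that is primitive in $O$. Hence the two conditions hold exactly when some $\beta\in F_S^\times b$ with $\ord\,Q(\beta)=n$ satisfies $\beta\in O$ and $\la\beta,w\ra\in\cO_S^\times$. The term of $b$ is then $h(g^{-1}bg)\,\eta(\varpi^n/Q(\beta))\,\chi\la\beta,w\ra$.

Central elements do not contribute, since they are orthogonal to $w$. If $b$ has trace-free part $v\neq0$, the stabilizer of $(x,b)$ is $\Gamma_{x,v}$, because $-1\notin Z$. Thus $y\mapsto(hU^nP_y)(y)$ is the sum of the functions
\[
h(g^{-1}bg)\,\eta(\varpi^n/Q(\beta))\,\Psi_{gK,\beta}
\]
over the orbits with the stated parity for which $b$ is non-central and $\beta$ is integral. Only finitely many occur: such a $b$ moves some vertex by at most $n$, and $\bar B$ acts freely with finitely many orbits on the vertices of $\cX\times\cT$. If $v$ is elliptic, $\beta$ generates a field at each $\p$ and has integral norm, so it is automatically integral. Proposition \ref{prop:orbit} now gives the formula, since $\eta\equiv1\bmod\m$.
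\end{proof}

The next statement takes the place of a classicality theorem.

\begin{proposition}\label{prop:control}
If $T\in\HH[U_\p:\p\in S]$ acts as zero on $\cA$, then $\ell(T)=0$.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:trace}, every $T'\in(\HH\otimes R)[U_\p:\p\in S]$ satisfies $\ell(T')\in\epsilon_SE$ and $\ell(T'U^2)=\ell(T')$. The operators $U^{j!}$ converge to $e_\ord$ uniformly on the compact set $\{P_y\mid y\in Y\}$. So $\ell(T')=\ell(T'e_\ord)$, and this depends only on the action of $T'$ on $M_\eta$.

Since $T$ kills $M_1$, its action on each free module $M_{\eta,\pi'}$ lies in $\m\End_R(M_{\eta,\pi'})$. By Lemma \ref{lem:hida} there are $h_\p\in\HH\otimes R$ with $T=\sum_\p\epsilon_\p h_\p$ on $M_\eta$. Hence $\ell(T)=\sum_\p\epsilon_\p\ell(h_\p)=0$.
\end{proof}

\subsection{Modularity in weight two}
For a bi-$K$-invariant function $\Xi\in\sS(\hat B)$ put
\[
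H_\Xi=\sum_{(gK,\,b)}\Xi(g^{-1}bg)\,\mu_{gK}(b)\,q^{Q(b)},
\]
the sum being over the $\bar B$-orbits in $\cX\times B$ with $Q(b)\in\cO_S$. Every $\Xi\in\sS(\hat B)$ is bi-invariant under some small $K'\subset K$. We then form the sum at level $K'$ and divide by $[K:ZK']$.

\begin{proposition}\label{prop:weight2}
We have $H_\Xi\in\cM_2$, and $\gamma H_\Xi=H_{\gamma^S\Xi}$ for $\gamma=(\gamma^S,\gamma_S)\in\SL_2(\A^S)\times K_0(\p_S)$.
\end{proposition}
\begin{proof}
Shrink $K$ so that $\Xi$ and $\gamma^S\Xi$ are bi-invariant, and choose $m$ at this level. For totally positive $N\in F\cap\cO_S$, let $h_N\in\HH$ be the restriction of $\Xi$ to the elements with norm in $N\cdot Q(K)$. Put $T_N=h_NU^{\ord\,N}$. Since $K$ is small, an element of $\bar B$ with norm in $N\cdot Q(K)$ has exactly one representative of norm $N$. So Proposition \ref{prop:trace} reads
\[
\epsilon_SH_\Xi=\sum_N\ell(T_N)\,q^N .
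\]
By Proposition \ref{prop:control}, $\ell$ is a linear combination of matrix entries on $\cA$, with coefficients independent of $\Xi$. It suffices to prove the claim for the generating series of one entry of the $T_N$.

The space $\cA$ consists of the functions on $\bar B$-orbits of pairs $(x,e)$, where $e$ is a tuple of oriented edges. Write $U^ne$ for the set of tuples over which $U^n$ sums. The entry of $T_N$ at $(gK,e)$ and $(g'K,e')$ is
\[
\sum_{b\in\bar B,\ be'\in U^{\ord N}e}h_N(g^{-1}bg').
\]
It vanishes identically unless $Q(g')/Q(g)$ is the product of a totally positive element of $F$ and an element of $Q(K)$. Totally positive elements are reduced norms, so we may choose the representative $(g',e')$ with $Q(g')=Q(g)$. The generating series of the entry is then
\[
\sum_{b\in B^\times}\Xi(g^{-1}bg')\prod_\p\varphi_\p(b)\,q^{Q(b)},
\]
where $\varphi_\p$ is the characteristic function of the $b\in B_\p^\times$ with $n=\ord_\p Q(b)\ge0$ and $be'_\p\in U_\p^ne_\p$.

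If the origins of $e_\p$ and $e'_\p$ are at odd distance, then $\varphi_\p=0$. Otherwise $e'_\p=\sigma e_\p$ with $\sigma\in B_\p^1$. Choose matrix coordinates in which $e_\p$ is the standard edge, with Iwahori subgroup $I$. Then $\varphi_\p(b)=1$ exactly when $b\sigma$ lies in
\[
\bigcup_{n\ge0}I\begin{pmatrix}\varpi_\p^n&0\\0&1\end{pmatrix}I
=B_\p^\times\cap\left[\begin{pmatrix}\cO_\p&\cO_\p\\ \p&\cO_\p\end{pmatrix}\setminus\begin{pmatrix}\cO_\p&\cO_\p\\ \p&\p\end{pmatrix}\right].
\]
So $\varphi_\p$ extends to a Schwartz--Bruhat function that vanishes at $0$. It is $K_0(\p)$-invariant by the first fact in \S\ref{ss:statement}. As $B$ is a division algebra, the generating series is a theta series of the quaternary space $B$. Finally, $b\mapsto g^{-1}bg'$ is an isometry of $\hat B$, so it commutes with the Weil representation.
\end{proof}

\subsection{Division by unary theta series}
For $\psi\in\sS(\A^S)$ and $t\in\frac12\cO_S/\cO_S$ put
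\[
\vartheta_t(\psi)=\sum_{s\in F\cap(t+\cO_S)}\psi(s)\,q^{s^2}\in\cM_{1/2}.
\]
A \emph{formal series} will be one whose exponents are totally non-negative and lie in some fractional ideal. Such series form an integral domain.

\begin{lemma}\label{lem:divide}
Let $(G_t)$ be formal series such that $\sum_tG_t\vartheta_t(\psi)\in\cM_2$ for every $\psi$. Then each $G_t$ lies in $\cM_{3/2}$, and the $G_t$ are determined by these sums.
\end{lemma}
\begin{proof}
Fix $\tau$. We claim that the vectors $(\vartheta_t(\psi)(\tau))_t$ satisfy no common linear relation. Let $s\in F\cap(t_0+\cO_S)$, and let $\psi$ be the characteristic function of a small neighbourhood of $s$ in $\A^S$. As the neighbourhood shrinks, $\sum_tc_t\vartheta_t(\psi)(\tau)$ tends to $c_{t_0}q^{s^2}$. This proves the claim.

Hence for each $\tau$ there are functions $\psi_i$ such that the modular form $\delta=\det(\vartheta_t(\psi_i))$ does not vanish at $\tau$. By Cramer's rule $\delta G_t$ is the expansion of a modular form $A_t$, whose weight exceeds that of $\delta$ by $3/2$. This already shows that the $G_t$ are determined by the sums. Two choices satisfy $\delta'A_t=\delta A'_t$. So the quotients $A_t/\delta$ glue to a holomorphic function $g_t$, of weight $3/2$ for a congruence subgroup. If $g_t$ is holomorphic at the cusps, then its expansion is $G_t$. For $F\ne\Q$ this holds by Koecher's principle.

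Let $F=\Q$. The $g_t$ are meromorphic at the cusps. Apply an element $\gamma$ of $\Mp(\Z)$ to the forms $\sum_tg_t\vartheta_t(\psi)$. By the second fact in \S\ref{ss:statement}, $\sum_t\tilde g_t\vartheta_t(\psi)$ is holomorphic at $\infty$ for all $\psi$, where $(\tilde g_t)$ is obtained from $(g_t|\gamma)$ by an invertible matrix. Suppose that $\tilde g_{t_0}$ has a term $q^{-c}$ with $c>0$. Choose $s\in\Q\cap(t_0+\Z_p)$ with $s^2<c$, and choose $\psi$ as above with a sufficiently small neighbourhood. The sum is then $\tilde g_{t_0}q^{s^2}+O(q)$, which has a negative exponent. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put
\[
G_t(\Phi)=\sum_{D+t^2\in\cO_S}a(D)\,q^D,
\]
so that $G_0(\Phi)=G_{\mu,\Phi}$. Write $b\in B$ as $s+v$ with $s\in F$ and $v\in V$. If $v$ is elliptic and $Q(b)=s^2+Q(v)$ lies in $\cO_S$, then so does the trace $2s$. Therefore
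\[
H_{\psi\otimes\Phi}=\sum_tG_t(\Phi)\,\vartheta_t(\psi).
\]
Proposition \ref{prop:weight2} and Lemma \ref{lem:divide} show that $G_t(\Phi)\in\cM_{3/2}$.

Let $\gamma=\gamma^S\gamma_S\in\cG(\p_S)$. Apply $\gamma$ to the last identity. The equivariance in Proposition \ref{prop:weight2} and the uniqueness in Lemma \ref{lem:divide} give
\[
\sum_t\gamma G_t(\Phi)\otimes\gamma_S1_t=\sum_tG_t(\gamma^S\Phi)\otimes1_t .
\]
If $\gamma$ also lies in $\cG(4)$, then $\gamma_S$ preserves the line of $1_0$ and its orthogonal complement. Taking the component along $1_0$ yields $\gamma G_0(\Phi)=\varsigma(\gamma_S)^{-1}G_0(\gamma^S\Phi)=G_0(\gamma\Phi)$.
\end{proof}

\section{The line spanned by the plectic Heegner points}\label{s:line}

We now combine Theorem \ref{thm:main} with the Shimura--Waldspurger correspondence. Let $\pi$ be as in Theorem \ref{thm:C}. In the limit over $K$ and $E$, the space $\Harm_\pi$ becomes the irreducible representation $\pi^S$, and $\Log_{\lambda,\pi}$ is either zero or all of $\pi^S$. In the second case we call $\lambda$ \emph{admissible}. By Proposition \ref{prop:leading}, every tuple of continuous homomorphisms $\cO_\p^\times\to E$ has an admissible extension.

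For admissible $\lambda$ and $\phi\in\pi^S$, let $\mu\in\Log_{\lambda,\pi}$ extend $\phi$. Let $G_\lambda(\phi,\Phi)$ be $G_{\mu,\Phi}$ divided by the number of vertices of $\bar B\backslash(\cX\times\cT)$. This is independent of $K$. Write $F_D=F(\sqrt{-D})$, and $\omega_D$ for its quadratic character.

\begin{theorem}\label{thm:line}
There are a bilinear map $g$ from $\pi^S\times\sS(\hat V)$ to the cusp forms of weight $3/2$, defined over $\overline\Q$, and scalars $c_\pi(\lambda)$ such that $G_\lambda=c_\pi(\lambda)g$ for all admissible $\lambda$.

Suppose that $G_\lambda\neq0$. Then $\varepsilon(\pi,1/2)=(-1)^r$, and for $D\in\cD_S$ the following are equivalent:
\begin{enumerate}
\item some $G_\lambda(\phi,\Phi)$ has a non-zero coefficient with index in $D\cdot F^{\times2}$;
\item $L(\pi\otimes\omega_D,1/2)\ne0$, and for each prime $\q\notin S$ the algebra $F_{D,\q}$ embeds in $B_\q$ and $\pi_\q$ has a non-zero $F_{D,\q}^\times$-invariant functional.
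\end{enumerate}
\end{theorem}

We use the following results of Waldspurger \cite{W1,W2}; see also \cite{BM}. At a place $u$, let $\pi'_u$ be either $\pi_u$ or, when it exists, its Jacquet--Langlands transfer to the other quaternion algebra. Let $B'_u$ be the algebra of $\pi'_u$, and $V'_u$ its trace zero space.
\begin{enumerate}
\item[(a)] The coinvariants $(\pi'_u\otimes\sS(V'_u))_{B_u'^\times}$ have a unique irreducible quotient $\theta(\pi'_u)$. It has a Whittaker functional of index $D$ exactly when $F_{D,u}$ embeds in $B'_u$ and $\pi'_u$ has a non-zero $F_{D,u}^\times$-invariant functional. The Whittaker functional is unique up to scalars. At unramified places $\theta$ preserves the absolute values of the Satake parameters.
\item[(b)] The metaplectic cusp forms with component $\theta(\pi_u)$ at almost all places form a multiplicity-free sum of representations $\bigotimes_u\theta(\pi'_u)$. Such a product occurs exactly when $\varepsilon(\pi,1/2)=(-1)^j$, where $j$ is the number of division algebras among the $B'_u$.
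\item[(c)] The $D$-th Fourier coefficient is non-zero on such a summand exactly when all its local Whittaker functionals of index $D$ exist and $L(\pi\otimes\omega_D,1/2)\ne0$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:line}]
Let $\mathcal W$ be the space of bilinear maps $G\colon\pi^S\times\sS(\hat V)\to\cM_{3/2}$ with the following properties.
\begin{itemize}
\item $G$ is $\hat B^\times$-invariant and $\Mp(\A^S)$-equivariant.
\item Every $G(\phi,\Phi)$ is supported on $\cD_S$.
\item If an $S$-unit $z\in\cO_S$ satisfies $\Phi(zv)=\Phi(v)$, the coefficients of $G(\phi,\Phi)$ at $D$ and $z^2D$ agree for all $D\in\cD_S$.
\end{itemize}
By Theorem \ref{thm:main} and the definition of $a(D)$, each $G_\lambda$ lies in $\mathcal W$. We show that $\dim\mathcal W\le1$.

Let $G\in\mathcal W$. The constant terms of forms in $\cM_{3/2}$ lie in principal series whose Satake parameters have absolute value $\#(\cO_\q/\q)^{\pm1/2}$. Those of the infinite-dimensional $\pi$ lie strictly between these bounds. So the values of $G$ are cusp forms, and they lie in the sum described in (b), with $\pi'_\q=\pi_\q$ for primes $\q\notin S$.

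Let $u\in S$ or $u\mid\infty$. For the division algebra, $\pi'_u$ is trivial. For the split algebra it is the Steinberg representation or the discrete series of weight two, and it has no functional invariant under a non-split torus. By (a), the first choice has Whittaker functionals only when $F_{D,u}$ is a field, and the second only when it is not. So the different summands have disjoint sets of Fourier indices. As $G$ is supported on $\cD_S$, it takes values in the single summand $\sigma$ for which all these $B'_u$ are division algebras. Since $B$ has an even number of ramified places, (b) gives $\varepsilon(\pi,1/2)=(-1)^r$ if $\mathcal W\neq0$.

The holomorphic forms of weight $3/2$ in $\sigma$ form the representation $\theta(\pi^S)\otimes\sigma_S$. Here $\sigma_S$ is the space of Schwartz--Bruhat functions on the anisotropic space $V'_S$ that depend only on the norm. By (a), $G=\theta\otimes f_G$, where $\theta\colon\pi^S\times\sS(\hat V)\to\theta(\pi^S)$ is the quotient map and $f_G\in\sigma_S$. The Whittaker functional of index $D$ on $\sigma_S$ is the value $f(D)$ at a vector of norm $D$. So the $D$-th coefficient of $G(\phi,\Phi)$ is
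\begin{equation}\label{eq:whittaker}
W_D\bigl(\theta(\phi,\Phi)\bigr)\cdot f_G(D)
\end{equation}
for a functional $W_D$ on $\theta(\pi^S)$.

If $f_G(0)=0$, then \eqref{eq:whittaker} vanishes for all $D$ near $0$ in $F_S$. For each $\Phi$ there is a $z$ as above with positive valuation at every $\p\in S$, and therefore $G=0$. Hence $G\mapsto f_G(0)$ embeds $\mathcal W$ in $\C$.

The space $\cM_{3/2}$ is spanned by its forms with algebraic coefficients, and these are stable under the metaplectic group \cite{Sh}. So $\mathcal W$ is stable under $\mathrm{Aut}(\C/\overline\Q)$, and it is spanned by an element $g$ defined over $\overline\Q$.

Finally, suppose that $G=G_\lambda\neq0$. Then $f_G$ is non-zero near $0$. By (a) and (c), condition (2) is equivalent to $W_D\ne0$, and it depends only on the square class of $D$. That class has elements arbitrarily close to $0$ in $F_S$. So \eqref{eq:whittaker} shows that (1) and (2) are equivalent.
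\end{proof}

\begin{remark}
Let $\pi$ correspond to an elliptic curve $A/F$, which then has split multiplicative reduction at $S$. Using the equality of $\mathcal L$-invariants \cite{GR}, Fornea and Gehrmann \cite{FG1} define plectic points by extending the harmonic measure of $A$ to a product of Breuil extensions; see \cite{HM} for CM fields ramified at $S$. Let each $\lambda_\p$ kill the Tate period, so that it is a logarithm on $A(F_\p)$. Composing their extension with the local traces and with $\bigotimes\lambda_\p$ gives a plectic logarithm. By Lemma \ref{lem:decomp} it is ours, up to a rational normalization. Theorem \ref{thm:line} thus says that the traces of the plectic Heegner points with trivial character, for all CM fields, lie on one $\overline\Q$-line in $\bigotimes_\p\bigl(\hat A(F_\p)\otimes_{\Z_p}\overline\Q_p\bigr)$. Here $\hat A(F_\p)$ is the $p$-adic completion of $A(F_\p)$.
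\end{remark}

\section{The theta series of a closed geodesic}\label{s:geodesic}

We end by computing the whole ordinary projection in \eqref{eq:BDGR}. Let $F=\Q$, $S=\{p\}$, $\varpi_p=p$ and $\lambda=\log_p$, with $\log_p(p)=0$. Let $K_0\subset\hat B^\times$ be any compact open subgroup, and $K\subset K_0$ a small normal subgroup. Let $\Phi$ be $K_0$-invariant with $\Phi(pv)=\Phi(v)$. We evaluate $K_0$-invariant functions at the point $x=K$ and omit it from the notation.

Let $\gamma\in B^1\cap K_0$ be hyperbolic at $p$. It acts on two isotropic vectors $w^\pm\in V_p$ by $\rho^{\pm1}$, where $n=\ord_p(\rho)>0$. Scale them so that both are primitive in a vertex $O_0$ on the axis of $\gamma$. Let $O_j$ be the vertex of the axis in which $w_j^\pm=p^{\pm j}w^\pm$ are primitive. Let $e_j=(O_j\to O_{j-1})$, and let $\bar e_j$ be the opposite edge. The family $\Theta_k$ of \cite[\S7.3]{BDGR} is the one attached to the measure
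\[
m_\gamma(\phi)=\sum_{j=0}^{n-1}\bigl(\phi(O_j,w_j^+)-\phi(O_j,w_j^-)\bigr),
\]
which we extend from the $K_0$-invariant functions to all functions by averaging.

On the $K_0$-invariants of $\cA$ this functional is $\sum_j\phi(e_j)-\phi(\bar e_j)$. Since the geodesic closes up modulo $\gamma$, it agrees on $\cA$ with the functional of a harmonic measure $\phi_\gamma$, the one attached to $\gamma$ by the theory of Mumford curves. By Proposition \ref{prop:leading}, each isotypic component of $\phi_\gamma$ extends to a plectic logarithm $\mu_\pi$ for a branch of $\log_p$. Put
\[
\log_\gamma(G_\Phi)=\sum_\pi G_{\mu_\pi,\Phi}.
\]
By Remark \ref{rem:curves}, this is the formal logarithm attached to $\gamma$, applied to the component of the Gross--Kohnen--Zagier series in the Jacobian.

Let $\phi\in M_1$ be $K_0$-invariant with $U\phi=\alpha\phi$. For a vertex $O$ at distance $d\ge1$ from the axis, let $e_O$ be the edge from $O$ towards the axis, and $W_O$ the ball of ends reached from the axis through $O$. The rule $\nu_\phi(W_O)=\alpha^{1-d}\phi(e_O)$ defines a bounded measure away from the two fixed points of $\gamma$. Let $\cF$ be the set of ends that leave the axis at one of $O_0,\dots,O_{n-1}$, and put
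\[
L_\gamma(\phi,s)=\int_\cF\exp\Bigl(s\log_p\frac{\la w^+,\xi\ra}{\la w^-,\xi\ra}\Bigr)\,d\nu_\phi(\xi).
\]
This is a partial anticyclotomic $p$-adic $L$-function, in the sense of Bertolini and Darmon \cite{BD99}, for the imaginary quadratic field $\Q(\gamma)$, in which $p$ splits.

Write $e_\ord=e^{(1)}+e^{(*)}$, where $e^{(1)}$ projects onto the summands $M_{\chi,\pi}$ on which $U\equiv1\bmod\m$. These are the summands with $\pi_p$ Steinberg, since an infinite-dimensional unramified $\pi_p$ cannot have Hecke eigenvalue $\pm(p+1)$. Choose a basis $(\phi_i)$ of the $K_0$-invariants of $e^{(*)}M_1$ with each $\phi_i$ in some $M_{1,\pi}$, and write $U\phi_i=\alpha_i\phi_i$. Define $\theta_i$ by
\[
\sum_D\bigl(e^{(*)}\theta_{1,D}\bigr)q^D=\sum_i\theta_i\cdot\phi_i .
\]
As $\theta_{1,D}\in\cA$, each $\theta_i$ is a linear combination of classical ternary theta series.

\begin{theorem}\label{thm:geodesic}
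We have
\[
e_\ord(\Theta'_0)=\log_\gamma(G_\Phi)+\sum_i\frac{L'_\gamma(\phi_i,0)-\log_p(\rho)\bigl(\phi_i(e_0)-\phi_i(\bar e_0)\bigr)}{\alpha_i-1}\;\theta_i .
\]
The operator $U_{p^2}$ fixes the first term and acts on $\theta_i$ by $\alpha_i$.
\end{theorem}
\begin{proof}
We first check that $U\theta_{\chi,D}=\theta_{\chi,p^2D}$ for $D\in\Z_p$. If $(O',pw)$ occurs in $U(O,w)$ and $v\in O'$, then $pv\in O$. Conversely, suppose that $Q(v)=D$, that $pv\in O$ and that $\la pv,w\ra$ is a unit. By Lemma \ref{lem:order} a unique $O'$ contains $v$ and $pw$. Its neighbour towards $w$ contains $pv$ and $w$, so it equals $O$ by the same lemma. This proves the identity, and with it the statement on $\theta_i$. The first term is fixed because $a(p^2D)=a(D)$.

It follows that $m_\gamma(e_\ord\theta_{\chi,D})$ is the $D$-th coefficient of $e_\ord(\Theta_0+\epsilon\Theta'_0)$, where $\epsilon=\epsilon_p$. The functional $m_\gamma\circ e^{(1)}$ is a sum of deformations of the components of $\phi_\gamma$. By \eqref{eq:lift} it contributes $\epsilon\log_\gamma(G_\Phi)$.

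For the remaining part, lift $\phi=\phi_i$ to a $K_0$-invariant $\tilde\phi\in M_{\chi,\pi}$, with eigenvalue $\tilde\alpha$ lifting $\alpha=\alpha_i$. These lifts form a basis of the $K_0$-invariants of $e^{(*)}M_\chi$. So it suffices to show that
\begin{equation}\label{eq:mgamma}
(\tilde\alpha-1)\,m_\gamma(\tilde\phi)=\epsilon\Bigl(L'_\gamma(\phi,0)-\log_p(\rho)\bigl(\phi(e_0)-\phi(\bar e_0)\bigr)\Bigr).
\end{equation}
For $d\ge0$ put $A_d^\pm=\sum_{j=0}^{n-1}\sum_O\tilde\phi(O,p^dw_j^\pm)$, where $O$ runs over the vertices at distance $d$ from the axis whose closest vertex on it is $O_j$. Then $m_\gamma(\tilde\phi)=A_0^+-A_0^-$, and $\tilde\alpha A_d^\pm=A_{d+1}^\pm$ for $d\geq1$.

For $d=0$ the operator $U$ also moves one step along the axis. Invariance under $\gamma$ gives
\begin{align*}
\tilde\phi(O_n,w_n^+)&=(1-\epsilon\log_p\rho)\,\tilde\phi(O_0,w_0^+),\\
\tilde\phi(O_{-1},w_{-1}^-)&=(1-\epsilon\log_p\rho)\,\tilde\phi(O_{n-1},w_{n-1}^-).
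\end{align*}
Therefore
\[
(\tilde\alpha-1)A_0^+=A_1^+-\epsilon\log_p(\rho)\phi(e_0),\qquad
(\tilde\alpha-1)A_0^-=A_1^--\epsilon\log_p(\rho)\phi(\bar e_0).
\]

It remains to compute $A_1^+-A_1^-$. It lies in $\epsilon E$, so it equals $\alpha^{1-d}(A_d^+-A_d^-)$ for every $d\ge1$. From a vertex $O$ in the sum $A_d^\pm$, the rays to $w^+$ and $w^-$ share their first $d$ edges. Hence $p^dw_j^+\equiv u_O\,p^dw_j^-\bmod p^dO$ for a unit $u_O$. Pairing with an $O$-primitive generator of any $\xi\in W_O$ shows that $u_O\equiv\la w_j^+,\xi\ra/\la w_j^-,\xi\ra\bmod p^d$. As $\tilde\phi$ is uniformly continuous on $Y$,
\[
A_1^+-A_1^-=\epsilon\lim_{d\to\infty}\sum_O\log_p(u_O)\,\alpha^{1-d}\phi(e_O)=\epsilon\,L'_\gamma(\phi,0).
\]
This proves \eqref{eq:mgamma}.
\end{proof}

Applying $\pr_1$ gives \eqref{eq:BDGR} at every level and without the Hecke operator $T$. If $\alpha_i=-1$, then $\phi_i$ is new at $p$, so $(U\phi_i)(e)=-\phi_i(\bar e)$ and $\phi_i(e_0)=\phi_i(\bar e_0)$. Applying $\pr_{-1}$ therefore gives Theorem \ref{thm:D}.

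\begin{thebibliography}{99}

\bibitem{BM} E.~M. Baruch and Z.~Mao, \emph{Central value of automorphic $L$-functions}, Geom. Funct. Anal. \textbf{17} (2007), 333--384.

\bibitem{BDGR} L.~Beneish, H.~Darmon, L.~Gehrmann and M.~Roset, \emph{The Gross--Kohnen--Zagier theorem via $p$-adic uniformization}, Math. Ann. \textbf{391}, 5581--5629. Section numbers refer to arXiv:2403.18688.

\bibitem{BD99} M.~Bertolini and H.~Darmon, \emph{$p$-adic periods, $p$-adic $L$-functions, and the $p$-adic uniformization of Shimura curves}, Duke Math. J. \textbf{98} (1999), 305--334.

\bibitem{BD07} M.~Bertolini and H.~Darmon, \emph{Hida families and rational points on elliptic curves}, Invent. Math. \textbf{168} (2007), 371--431.

\bibitem{Bo} R.~Borcherds, \emph{The Gross--Kohnen--Zagier theorem in higher dimensions}, Duke Math. J. \textbf{97} (1999), 219--233.

\bibitem{Br} C.~Breuil, \emph{Invariant $\mathcal L$ et s\'erie sp\'eciale $p$-adique}, Ann. Sci. \'Ecole Norm. Sup. \textbf{37} (2004), 559--610.

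\bibitem{Ch} C.~Chevalley, \emph{Deux th\'eor\`emes d'arithm\'etique}, J. Math. Soc. Japan \textbf{3} (1951), 36--44.

\bibitem{DT} H.~Darmon and G.~Tornar\'ia, \emph{Stark--Heegner points and the Shimura correspondence}, Compos. Math. \textbf{144} (2008), 1155--1175.

\bibitem{Da} S.~Dasgupta, \emph{Stark--Heegner points on modular Jacobians}, Ann. Sci. \'Ecole Norm. Sup. \textbf{38} (2005), 427--469.

\bibitem{FG1} M.~Fornea and L.~Gehrmann, \emph{Plectic Stark--Heegner points}, Adv. Math. \textbf{414} (2023); arXiv:2104.12575.

\bibitem{FG2} M.~Fornea and L.~Gehrmann, \emph{Non-Archimedean plectic Jacobians}, arXiv:2401.07737.

\bibitem{GR} L.~Gehrmann and G.~Rosso, \emph{Big principal series, $p$-adic families and $\mathcal L$-invariants}, Compos. Math. \textbf{158} (2022), 409--436.

\bibitem{GKZ} B.~Gross, W.~Kohnen and D.~Zagier, \emph{Heegner points and derivatives of $L$-series. II}, Math. Ann. \textbf{278} (1987), 497--562.

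\bibitem{HM} V.~Hern\'andez and S.~Molina, \emph{Plectic points and Hida--Rankin $p$-adic $L$-functions}, arXiv:2202.12573.

\bibitem{Hi} H.~Hida, \emph{On $p$-adic Hecke algebras for $\mathrm{GL}_2$ over totally real fields}, Ann. of Math. \textbf{128} (1988), 295--384.

\bibitem{Oh} M.~Ohta, \emph{On the $p$-adic Eichler--Shimura isomorphism for $\Lambda$-adic cusp forms}, J. Reine Angew. Math. \textbf{463} (1995), 49--98.

\bibitem{Sh} G.~Shimura, \emph{On Hilbert modular forms of half-integral weight}, Duke Math. J. \textbf{55} (1987), 765--838.

\bibitem{Sp} M.~Spie\ss, \emph{On special zeros of $p$-adic $L$-functions of Hilbert modular forms}, Invent. Math. \textbf{196} (2014), 69--138.

\bibitem{St} G.~Stevens, \emph{$\Lambda$-adic modular forms of half-integral weight and a $\Lambda$-adic Shintani lifting}, Contemp. Math. \textbf{174} (1994), 129--151.

\bibitem{Va} Y.~Varshavsky, \emph{$p$-adic uniformization of unitary Shimura varieties. II}, J. Differential Geom. \textbf{49} (1998), 75--113.

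\bibitem{W1} J.-L. Waldspurger, \emph{Correspondance de Shimura}, J. Math. Pures Appl. \textbf{59} (1980), 1--132.

\bibitem{W2} J.-L. Waldspurger, \emph{Correspondances de Shimura et quaternions}, Forum Math. \textbf{3} (1991), 219--307.

\bibitem{YZZ} X.~Yuan, S.-W. Zhang and W.~Zhang, \emph{The Gross--Kohnen--Zagier theorem over totally real fields}, Compos. Math. \textbf{145} (2009), 1147--1162.

\bibitem{Za} D.~Zagier, \emph{Modular points, modular curves, modular surfaces and modular forms}, Lecture Notes in Math. \textbf{1111}, Springer, 1985, 225--248.

\end{thebibliography}

\end{document}
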